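\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\Per{Per}
\DeclareMathOperator\diam{diam}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Calabi flow with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Calabi flow on a compact K\"ahler manifold of any dimension can be continued as long as its Ricci curvature is bounded from below. This follows from an a priori estimate: along the flow, a lower Ricci bound and a bound on the potential control all derivatives of the metric. If the first Chern class vanishes and the lower bound holds for all time, the flow converges to the Ricci-flat metric in its K\"ahler class.
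\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$. Calabi \cite{calabi} proposed to look for constant scalar curvature K\"ahler (cscK) metrics by solving
\begin{align}
\frac{\partial\omega_t}{\partial t}=\ddb R,\label{flow}
\end{align}
where $R=\tr_{\omega_t}\Ric(\omega_t)$ is the scalar curvature. Writing $\omega_t=\omega_0+\ddb\varphi$, this becomes the fourth order parabolic equation $\dot\varphi=R-\underline R$, where the constant $\underline R$ is the average of $R$.

Chen conjectured that the solution always exists for all time. This is true on Riemann surfaces \cite{chrusciel}, and Chen-Li-Wang-Zheng \cite{clwz} recently proved it for $n=2$. It is false in general: OpenAI \cite{openai} constructed a finite-time singularity on $\mathbb{CP}^{10}$, and Kitamura has reported examples on $\mathbb{CP}^7$ (see \cite{clwz}). One would therefore like to know what must go wrong at a singular time. Chen-He \cite{chenhe} showed that the flow continues under a two-sided bound on the Ricci curvature; see Chen-Darvas-He \cite{cdh} for related compactness theorems. Chen-Cheng \cite{chencheng} reduced this to a two-sided bound on $R$, and Shen \cite{shen} proved the corresponding result for a Chern-Calabi flow of Hermitian metrics. Li-Zhang-Zheng \cite{lzz} showed that a bound on $R$ in $L^p$ for some $p>n$ is enough; see also \cite{lz}. Convergence results under curvature bounds can be found in \cite{lwz,lzz,shen,sz}.

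Each of these criteria assumes control of the curvature from above. We prove that no such assumption is needed.

\begin{thm}\label{main}
Let $\omega_t$, $t\in[0,T)$, be a maximal smooth solution of the Calabi flow on a compact K\"ahler manifold $X$. If there is a constant $K$ such that
$$\Ric(\omega_t)\ge-K\omega_t\qquad\text{for all }t\in[0,T),$$
then $T=\infty$. If in addition $c_1(X)=0$ in $H^2(X,\mathbb R)$, then $\omega_t$ converges smoothly and exponentially fast to the Ricci-flat metric in $[\omega_0]$. If instead $[\omega_0]$ contains a cscK metric and the diameter of $\omega_t$ stays bounded, then $\omega_t$ converges in the same sense to a cscK metric.
\end{thm}

Thus the smallest eigenvalue of the Ricci curvature is unbounded below at every finite-time singularity, in every dimension. The theorem does not decide whether singularities occur for $3\le n\le6$. Its proof uses the K\"ahler condition and does not cover the non-K\"ahler flow of \cite{shen}.

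The criteria in \cite{chencheng,chenhe,lzz,shen} come from elliptic estimates on a single time slice. There is no such estimate under a lower Ricci bound. For example, rounding off the two cone points of a spherical football gives metrics on $\mathbb{CP}^1$ with positive curvature, bounded potentials and unbounded curvature, and one can take products with these. We must therefore show that the flow cannot create cones.

The idea is as follows. We blow up at points of space-time where the volume ratio of small balls is nearly as small as possible, so that the final time slice is close to a cone. There we construct a K\"ahler potential close to the squared distance from the vertex. Since $R$ is bounded below, this potential was lower at earlier times. On the other hand, the sharp isoperimetric inequality forbids the earlier potential to be lower at the vertex. The case of equality then forces the scalar curvature to vanish in the limit. As a result, the volume form grows more slowly than any power of the scale, whereas a non-flat cone would force it to grow like a power.

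The rest of the paper is arranged in four sections.
\begin{itemize}
\item Section 2 collects the results from comparison geometry that we use.
\item Section 3 treats a single metric with bounded potential and Ricci curvature bounded below. In particular, it constructs the potentials on almost conical balls.
\item Section 4 contains two estimates along the flow: a H\"older bound in time for the potential, and the rigidity of conical time slices.
\item Section 5 deduces the a priori estimate, Theorem \ref{bounds}, and then Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}

We assume $n\ge2$, since the case $n=1$ is known. The Riemannian metric of a K\"ahler form is normalized so that $\ddb|z|^2$ is the Euclidean metric on $\mathbb C^n$. Then $\Delta=\tr_\omega\ddb$ is one quarter of the Laplace-Beltrami operator, and $|\partial f|^2=\frac14|\nabla f|^2$. We set
$$\mu=(2\pi)^{-n}\omega^n,\qquad\theta(x,r)=r^{-2n}\mu(B(x,r)),$$
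so that $\theta\equiv1$ on $\mathbb C^n$. Integrals and perimeters are taken with respect to $\mu$ unless another measure is written. A \emph{potential} on an open set is a smooth function $\Phi$ with $\ddb\Phi=\omega$. Constants may change from line to line.

Suppose that $\Ric(\omega)\ge-K\omega$ on $X$, and write $B_r=B(x,r)$. The following facts are standard \cite{cheeger,li,sc}. The constants depend on $n$ and on an upper bound for $Kr^2$, and $a,A\ge0$ are constants.
\begin{itemize}
\item \emph{Bishop-Gromov:} $\log\theta(x,r)-CKr^2$ is nonincreasing in $r$.
\item \emph{Mean value inequality:} if $u\ge0$ and $\Delta u\ge-Ar^{-2}u-a$ on $B_{2r}$, then $\sup_{B_r}u\le C_A(\fint_{B_{2r}}u+ar^2)$.
\item \emph{Weak Harnack inequality:} if $u\ge0$ and $\Delta u\le a$ on $B_{2r}$, then $\fint_{B_r}u\le C(\inf_{B_r}u+ar^2)$.
\item \emph{Gradient estimate:} if $\Delta u=a$ on $B_r$, then $|\nabla u|(x)\le C(r^{-1}\osc u+ar)$. Also $|\nabla e^{r^2\Delta}f|\le Cr^{-1}\sup|f|$.
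\item The $L^1$ Poincar\'e inequality holds on $B_r$. There is a cutoff function $\chi$, supported in $B_{2r}$ and equal to $1$ on $B_r$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$.
\end{itemize}
If moreover the diameter is bounded above and the volume below, then the Li-Yau heat kernel and eigenvalue estimates give
\begin{align}
G(x,y)\ge-C,\qquad|\nabla_xG(x,y)|\le Cd(x,y)^{1-2n}\label{green}
\end{align}
for the Green function.

Next, let $(X,\omega_j,p_j)$ be a sequence with $\Ric(\omega_j)\ge-o(1)\omega_j$ and $\theta(p_j,1)\ge c>0$. Write $d_j=d(p_j,\cdot)$. By Cheeger-Colding \cite{cc2}, a subsequence converges, together with the measures, to a pointed space $(V,o)$. The points of density $\lim_{r\to0}\theta(x,r)=1$ are dense in $V$. By Cheeger-Jiang-Naber \cite{cjn}, for each $\eps>0$ the closed set $S_\eps$ of points of density at most $1-\eps$ satisfies
\begin{align}
\mu\big(\{d(\cdot,S_\eps)<s\}\cap B(o,L)\big)\le C_{L,\eps}\,s^2.\label{mink}
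\end{align}
We call the sequence \emph{conical} if there is a $v>0$ such that $\theta(p_j,L)\to v$ for every $L>0$. By \cite{cc1}, $V$ is then a metric cone with vertex $o$, and on each fixed annulus about $p_j$ there are smooth functions $b_j$ with
\begin{align}
\sup|b_j-d_j^2|\to0,\qquad\int|\ddb b_j-\omega_j|^2\to0.\label{bj}
\end{align}

We use the following consequence of the almost splitting theorem and volume convergence \cite{cheeger,cc1,cc2}. If $Kr^2\le\delta$ and there are harmonic functions $\ell_1,\dots,\ell_{2n}$ on $B(x,4r)$ with
\begin{align}
|\nabla\ell_a|\le1+\delta,\qquad\fint_{B(x,4r)}\Big(|\langle\nabla\ell_a,\nabla\ell_b\rangle-\delta_{ab}|+r^2|\nabla^2\ell_a|^2\Big)\le\delta,\label{split}
\end{align}
then $\theta(x,r)\ge1-\delta'$, where $\delta'=\delta'(n,\delta)\to0$ as $\delta\to0$.

The next lemma is Theorem 1.4 of Liu-Sz\'ekelyhidi \cite{ls1}, combined with the fact that a ball of almost maximal volume is Gromov-Hausdorff close to a Euclidean ball.

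\begin{lemma}\label{chart}
There is an $\eps_0=\eps_0(n)>0$ with the following property. If $\Ric(\omega)\ge-\eps_0\omega$ and $\theta(x,\eps_0^{-1})>1-\eps_0$, then on $B(x,1)$ there are a holomorphic chart $w$ with $w(x)=0$ and a potential $\phi$ such that
$$\big||w|-d(x,\cdot)\big|\le\tfrac1{100},\qquad|\phi-d(x,\cdot)^2|\le\tfrac1{100}.$$
\end{lemma}

The image of this chart contains the Euclidean ball $\{|w|<4/5\}$, and $|\nabla w|\le C(n)$ on $B(x,9/10)$ by the gradient estimate.

Finally, we need a local form of the sharp isoperimetric inequality of Brendle \cite{brendle} and Balogh-Krist\'aly \cite{bk}. The proof is that of \cite{bk}.

\begin{lemma}\label{iso}
Suppose that $\Ric(\omega_j)\ge-o(1)\omega_j$ and $\liminf_j\theta(p_j,L)\ge v$ for every $L$. Then for each $L$, uniformly over smooth domains $A\subset B(p_j,L)$,
$$\Per(A)\ge2n\big(v^{\frac1{2n}}-o(1)\big)\mu(A)^{1-\frac1{2n}}.$$
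\end{lemma}
\begin{proof}
Let $N=2n$, $B=B(p_j,L')$ and $D=L+L'$. A point at a fraction $s$ of the way along a minimal geodesic from $A$ to $B$ lies in the $sD$-neighborhood $A_{sD}$ of $A$. The Brunn-Minkowski inequality \cite[Proposition 2.1]{sturm} gives
$$\mu(A_{sD})^{\frac1N}\ge\beta(1-s)\mu(A)^{\frac1N}+\beta(s)\mu(B)^{\frac1N},\qquad\beta(s)=s^{\frac1N}\Big(\frac{\sinh s\kappa_jD}{\sinh\kappa_jD}\Big)^{1-\frac1N},$$
with $\kappa_j\to0$. Differentiating at $s=0$, we get
$$\tfrac DN\Per(A)\mu(A)^{\frac1N-1}\ge(1-o(1))\mu(B)^{\frac1N}-(1+o(1))\mu(A)^{\frac1N}\ge L'v^{\frac1N}-L-o(1).$$
Since $L'$ is arbitrary, the lemma follows.
\end{proof}

\section{Properties of the time slices}

Fix a K\"ahler metric $\hat\omega$ on $X$, with measure $\hat\mu$, and constants $K,\Lambda\ge1$. Define
$$\HH=\{\omega=\hat\omega+\ddb\varphi>0:\ \Ric(\omega)\ge-K\omega,\ \osc\varphi\le\Lambda\}.$$
Unless we say otherwise, constants depend only on $X,\hat\omega,K,\Lambda$. For $\omega\in\HH$ we write
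$$F=\log\frac{\omega^n}{\hat\omega^n},\qquad q=R+nK+1\ge1.$$
The first lemma is essentially known; compare \cite{ggz}.

\begin{lemma}\label{basic}
There are $c,C>0$ and $p>1$ such that every $\omega\in\HH$ satisfies
$$\omega\ge c\,\hat\omega,\qquad\int_Xe^{pF}d\hat\mu\le C,\qquad\diam(X,\omega)\le C,\qquad\theta(x,r)\ge c\ \text{ for }r\le1.$$
\end{lemma}
\begin{proof}
Normalize $\sup\varphi=0$. The Chern-Lu inequality reads $\Delta\log\tr_\omega\hat\omega\ge-K-A\tr_\omega\hat\omega$, and $\Delta\varphi=n-\tr_\omega\hat\omega$. The maximum principle for $\log\tr_\omega\hat\omega-(A+1)\varphi$ gives the first bound.

The function $u=K\varphi-F$ satisfies $\ddb u\ge-K\hat\omega-\Ric(\hat\omega)$, $u\le C$ and $\int e^{-u}d\hat\mu\le C$. The quasi-plurisubharmonic functions with these three properties form a compact subset of $L^1$. By the openness theorem \cite{berndtsson} and semicontinuity \cite{dk}, each of them has a neighborhood on which $\int e^{-pu}d\hat\mu$ is bounded for some $p>1$. Since $F\le-u$, the second bound follows.

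The first two bounds imply the diameter bound by \cite[Theorem 1.1]{gpss}. The last bound then follows from Bishop-Gromov.
\end{proof}

A \emph{blow-up sequence} is a sequence $(X,\omega_j,p_j)$ with $r_j^2\omega_j\in\HH$ and $r_j\to0$. By Lemma \ref{basic}, there are coordinate balls $D_j$ that contain $B(p_j,L)$ for each $L$ and all large $j$. Fix a potential $\Psi$ for $\omega_j$ on $D_j$; we have no bound on it. For $m\ge1$ put $|f|_m=|f|e^{-m\Psi/2}$. Let $\sigma$ be a compactly supported Lipschitz function or $(n,0)$-form on $D_j$. As $D_j$ is Stein and $\Ric(\omega_j)\ge-\frac12\omega_j$ for large $j$, H\"ormander's estimate \cite{demailly} gives a holomorphic $f$ of the same type with
\begin{align}
\int_{D_j}|f-\sigma|_m^2\le\frac2m\int_{D_j}|\bar\partial\sigma|_m^2.\label{horm}
\end{align}

The next bound was proved in \cite{ls1} for polarized manifolds.

\begin{lemma}\label{morrey}
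For $\omega\in\HH$, $x\in X$ and $r>0$ we have
$$Q(x,r):=r^{2-2n}\int_{B(x,r)}q\le C.$$
\end{lemma}
\begin{proof}
Since $\int_Xq$ is fixed, it is enough to bound $\int_{B(p_j,1)}(R+1)$ along a subsequence of any blow-up sequence. The limit space has a point of density one. After moving the base points a bounded distance and rescaling by a fixed factor, we may thus assume that Lemma \ref{chart} applies at $p_j$. We must then bound $\int_{B(p_j,L)}(R+1)$ for a fixed $L\ge1$.

On $\{|w|<4/5\}$ write $\Psi-\phi=\Ree H$ with $H$ holomorphic. Let
$$\sigma=\zeta(|w|)e^{mH/2}dw_1\wedge\dots\wedge dw_n,$$
where $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[3/4,\infty)$. Then $|\sigma|_m^2d\mu$ is a fixed multiple of $\zeta^2e^{-m\phi}$ times Lebesgue measure in $w$. We have $\phi\le1/10$ where $|w|\le1/5$, and $\phi\ge1/5$ where $|w|\ge1/2$. Hence $\int|\sigma|_m^2\ge ce^{-m/10}$ and $\int|\bar\partial\sigma|_m^2\le Ce^{-m/5}$. For $m=m(n)$ large, \eqref{horm} gives a holomorphic form $f$ with
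$$c\le\int_{B(p_j,1)}|f|_m^2\le\int_{D_j}|f|_m^2\le C.$$
The function $u=\log|f|_m^2$ satisfies $\Delta u\ge R-mn\ge-C$ as a distribution. The mean value inequality for $e^u$ gives $u\le C_L$ on $B(p_j,4L)$. Since $\sup_{B(p_j,1)}u\ge-C$, the weak Harnack inequality gives $\int_{B(p_j,2L)}|u|\le C_L$. Integrating $0\le R+1\le\Delta u+mn+1$ against a cutoff function finishes the proof.
\end{proof}

\begin{lemma}\label{bmo}
Let $\omega\in\HH$, let $B=B(x,r)$ with $r\le1/2$, and let $F_B=\fint_BF$. Then
$$\fint_B|F-F_B|\le C\sum_{k\ge0}2^{-k}Q(x,2^kr)\le C,\qquad\inf_BF\ge F_B-C.$$
\end{lemma}
\begin{proof}
We have $\Delta F=-R+\tr_\omega\Ric(\hat\omega)$, so $|\Delta F|\le Cq$ and $\Delta F\le C$ by Lemma \ref{basic}. Green's formula and \eqref{green} give
$$r\fint_B|\nabla F|\le Cr\int_X\frac{q(y)\,d\mu(y)}{(r+d(x,y))^{2n-1}}\le C\sum_{k\ge0}2^{-k}Q(x,2^kr).$$
The first claim follows from the Poincar\'e inequality, and it holds for $B(x,2r)$ too. The second follows from the mean value inequality for $(F_B-F)_+$.
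\end{proof}

We now construct potentials on almost conical balls. We use the peak section method of Donaldson-Sun \cite{ds}, in the form given to it by Liu-Sz\'ekelyhidi \cite{ls1,ls2}. That method changes the scale by a factor that depends on the accuracy required. Step 4 below removes this dependence.

\begin{prop}\label{cone}
Let $(X,\omega_j,p_j)$ be a conical blow-up sequence. Along a subsequence, there are $L_j\to\infty$ and potentials $\Phi_j$ on $B(p_j,L_j)$ with $\sup|\Phi_j-d_j^2|\to0$.
\end{prop}
\begin{proof}
Let $(V,o)$ be the limit cone, let $r=d(o,\cdot)$, and let $S=S_{\eps_0}\cup\{o\}$. The set $S$ is closed, is invariant under dilations, and satisfies \eqref{mink}. We use the same letter for a point of $V$ and for points of $(X,\omega_j)$ converging to it.

\emph{Step 1: local potentials.} Suppose that $x\in V$, $s<r(x)/2$ and $\theta(x,s/\eps_0)>1-\eps_0$. We claim that there are holomorphic functions $H$ on $B(x,s/4)\subset(X,\omega_j)$ with
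\begin{align}
\sup|\Psi-\Ree H-d_j^2|\to0.\label{local}
\end{align}
It suffices to show that every subsequence has a further subsequence along which this holds. Rescale so that $s=1$, and take $w,\phi$ from Lemma \ref{chart}. Regard the bounded functions $\phi-b_j$ as functions on $\{|w|<4/5\}$. By \eqref{bj} and $|\nabla w|\le C$, their Euclidean complex Hessians tend to zero in $L^1$. So a subsequence converges in $L^1_{loc}$ to a pluriharmonic function $h$.

The functions $\phi-h\circ w-d_j^2$ are uniformly Lipschitz on $B(x,1/2)$, and they tend to zero in $L^1$ for Lebesgue measure in $w$. The logarithmic Jacobian $u=\log|dw_1\wedge\dots\wedge dw_n|^2$ satisfies $\Delta u=R\ge-1$ and $u\le C$ on $B(x,9/10)$. Also $\sup_{B(x,2/5)}u\ge-C$, because the image of this ball contains a Euclidean ball of fixed size. Hence $\int_{B(x,2/5)}|u|\le C$ by the weak Harnack inequality. By Jensen's inequality, metric balls of a fixed radius in $B(x,2/5)$ have images whose Lebesgue measure is bounded below. Therefore $\phi-h\circ w-d_j^2\to0$ uniformly on $B(x,1/4)$. We obtain \eqref{local} by writing $\Psi-\phi+h\circ w=\Ree H$ on the Euclidean ball.

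\emph{Step 2: the transition constants.} Let $Y$ be a compact subset of $\{r=1\}\setminus S$. Choose $\rho<10^{-4}$ so that Step 1 applies with $s=800\rho$ at each point of $Y$, and choose a $\rho$-dense set $y_1,\dots,y_N$ in $Y$. We call these data a \emph{net}. For $\alpha=(a,k)$ with $k\in\mathbb Z$, let $x_\alpha=e^{k\rho}y_a$ and $\rho_k=e^{k\rho}\rho$. By dilation invariance, for each $\alpha$ and all large $j$ we have a function $H_\alpha$ on $B(x_\alpha,200\rho_k)$ satisfying \eqref{local}.

Write $a\sim b$ if $d(y_a,y_b)\le20\rho$. Call $\alpha=(a,k)$ and $\beta=(b,l)$ neighbors if $a\sim b$ and $|k-l|\le10$. The balls $B(x_\alpha,3\rho_k)$ cover the punctured cone over $Y$, and two of the balls $B(x_\alpha,4\rho_k)$ can meet only if their indices are neighbors. For neighbors, $\Ree(H_\alpha-H_\beta)\to0$, so the gradient estimate gives
$$H_\alpha-H_\beta=\sqrt{-1}c_{\alpha\beta}+o(1)\qquad\text{on }B(x_\alpha,100\rho_k),$$
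with real constants $c_{\alpha\beta}$ depending on $j$. Adding imaginary constants to the $H_\alpha$, we arrange that $c_{(a,k)(a,k+1)}=0$. Put $c_{ab}=c_{(a,0)(b,0)}$. Changing $k$ and $l$ one step at a time, we find that $c_{(a,k)(b,l)}=c_{ab}+o(1)$ for each fixed pair of neighbors. Define
$$\eta_j(m)=\min_{\gamma_1,\dots,\gamma_N\in\mathbb R}\ \max_{a\sim b}\big|e^{\sqrt{-1}(mc_{ab}/2+\gamma_a-\gamma_b)}-1\big|.$$

\emph{Step 3: gluing.} Given $L,\eps>0$, we claim that there are a net and an $\eta>0$ with the following property. If $m\ge1$ is fixed and $\eta_j(m)\le\eta$ for large $j$, then for large $j$ there is a holomorphic function $f$ with
\begin{align}
\big||f|_m-e^{-md_j^2/2}\big|\le\eps,\qquad\big|\nabla|f|_m\big|\le C\sqrt m\qquad\text{on }B(p_j,L/\sqrt m).\label{peak}
\end{align}
Let $\delta>0$. By \eqref{mink} and the usual logarithmic cutoff, there is a function $\zeta=\xi_1(d(\cdot,S))\xi_2(r)$, compactly supported in $V\setminus S$ and with smooth $0\le\xi_i\le1$, such that
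\begin{align}
\int_V\Big((1-\zeta)^2+(|\xi_1'|\xi_2+\xi_1|\xi_2'|)^2\Big)e^{-r^2}<\delta.\label{cap}
\end{align}
Choose a net such that the cone over $Y$ contains the support of $\zeta$.

For the rest of this step we use the metric $m\omega_j$, which also converges to $V$. Transplant $\zeta$ to $(X,m\omega_j)$ by the same formula, using sets that converge to $S$. By convergence of the measures, \eqref{cap} holds on each fixed ball for large $j$. Let $\chi_\alpha$ be a Lipschitz partition of unity on the support of $\zeta$, subordinate to the balls $B_{\omega_j}(x_\alpha,4\rho_k)$ and built from the distances to their centers. At most $21N$ of these balls contain a given point. Hence $\sum|\nabla\chi_\alpha|\le A$ on the support of $\zeta$, where $A$ depends on $\zeta$ and the net but not on $m$.

With the optimal $\gamma_a$, put $E_\alpha=e^{\sqrt{-1}\gamma_a+mH_\alpha/2}$ and $\sigma=\zeta\sum\chi_\alpha E_\alpha$. Then $|E_\alpha|_m=(1+o(1))e^{-md_j^2/2}$, and $|E_\alpha/E_\beta-1|\le\eta+o(1)$ on overlaps. Since $\sum\bar\partial\chi_\alpha=0$, we get
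$$\int|\bar\partial\sigma|_m^2+\int_{B(p_j,L+1)}\big(|\sigma|_m-e^{-md_j^2/2}\big)^2\le C\big(\delta+(1+A^2)\eta^2\big)+o(1).$$
Take $\eta^2=\delta/(1+A^2)$. By \eqref{horm}, there is a holomorphic $f$ with bounded $L^2$ norm such that $|f|_m$ is within $C\sqrt\delta$ of $e^{-md_j^2/2}$ in $L^2(B(p_j,L+1))$. For the Chern connection of $|\cdot|_m$, the Bochner formulas give
$$\Delta|f|_m^2=|\nabla f|_m^2-n|f|_m^2,\qquad\Delta|\nabla f|_m^2\ge-(n+3)|\nabla f|_m^2.$$
The first bounds $\nabla f$ in $L^2$ on unit balls, and the second then bounds it pointwise. So $|f|_m$ is uniformly Lipschitz, and \eqref{peak} follows if $\delta$ is small.

\emph{Step 4: one value of $m$ suffices.} Apply Step 3 with $L=1$ and $\eps=1/10$. By Dirichlet's approximation theorem, for each large $j$ there is an integer $1\le m\le m_0(N,\eta)$ with $\eta_j(m)\le\eta$. Pass to a subsequence on which $m$ is constant. We obtain holomorphic functions $f$ such that $\log|f|_m$ is uniformly Lipschitz on $B(p_j,1/(2\sqrt m))$.

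We claim that $\eta_j(m)\to0$ for this $m$ and for \emph{every} net. Fix a very negative $k$, and let $u_a=e^{mH_{(a,k)}/2}/f$ on $B(x_{(a,k)},200\rho_k)$. The harmonic function
$$\log|u_a|=-\tfrac12md_j^2-\log|f|_m+o(1)$$
has oscillation at most $C_m\rho_k+o(1)$. By the gradient estimate, the argument of $u_a$ obeys the same bound on $B(x_{(a,k)},100\rho_k)$. Moreover $u_a/u_b=e^{\sqrt{-1}mc_{ab}/2}+o(1)$ there when $a\sim b$. Taking $\gamma_a=-\arg u_a(x_{(a,k)})$ gives $\limsup_j\eta_j(m)\le C_m\rho_k$. Letting $k\to-\infty$ proves the claim.

Thus \eqref{peak} holds with this fixed $m$ for all $L$ and $\eps$. The function $-\frac2m\log|f|_m$ is a potential wherever $f\ne0$, and a diagonal argument completes the proof.
\end{proof}

As a first application, we compare the distance functions of metrics whose potentials are close.

\begin{lemma}\label{dist}
If $\omega,\omega'\in\HH$ and $\omega=\omega'+\ddb\psi$, then their distance functions satisfy
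$$d\le C\big(d'+(\osc\psi)^{1/2}\big).$$
\end{lemma}
\begin{proof}
We first claim that there is an $r_0>0$ with the following property. For all $\omega\in\HH$, $x\in X$ and $r\le r_0$, there are $s\in[r_0r,r]$ and a potential $\Phi$ on $B(x,s)$ with $|\Phi-d(x,\cdot)^2|\le s^2/10$. If not, take counterexamples with $r_0=1/j$ and radii $r_j$. The monotone quantity in the Bishop-Gromov theorem is bounded. So by the pigeonhole principle we can choose $s_j\in[r_j/j,r_j]$ such that rescaling by $s_j$ gives a conical subsequence. This contradicts Proposition \ref{cone}.

Given $x\ne y$, apply the claim with $r=\min(d(x,y),r_0)$. The diameter bound gives $d(x,y)\le Cs$. Let $f=s^2\xi(\Phi/s^2)$, where $\xi$ increases from $0$ on $(-\infty,1/10]$ to a small constant $c_0$ on $[1/3,\infty)$. Extend $f$ by $c_0s^2$ outside $B(x,s)$. It is constant outside $B(x,2s/3)$, and $|\nabla\Phi|\le Cs$ on that ball. Hence we can fix $\xi$ so that $-\omega\le\ddb f\le\omega$.

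It follows that $\Delta'(\psi\pm f)\ge-n$, and so $e^{\lambda\Delta'}(\psi\pm f)\ge\psi\pm f-n\lambda$. Thus $|f-e^{\lambda\Delta'}f|\le\osc\psi+n\lambda$, and
$$c_0s^2=f(y)-f(x)\le2\osc\psi+2n\lambda+Cs^2\lambda^{-1/2}d'(x,y).$$
Taking $\lambda=c_0s^2/(4n)$ gives $s^2\le C\osc\psi+Cs\,d'(x,y)$, which proves the lemma.
\end{proof}

The last lemma of this section says that a loss of volume at a small scale makes $e^F$ polynomially large. The argument is in the spirit of the transformation theorems for splitting maps in \cite{cjn}.

\begin{lemma}\label{gram}
For each $v'<1$ there are $\gamma,C>0$, depending also on $v'$, such that if $\omega\in\HH$, $\rho\le1$ and $\theta(x,\rho)\le v'$, then $\hat\mu(B(x,\rho))\le C\rho^{2n+\gamma}$.
\end{lemma}
\begin{proof}
Choose $r_1$ so small that $\theta(x,s)\le(1+v')/2$ for $\rho\le s\le r_1$, and that $B(x,r_1)$ lies in one of a fixed finite collection of holomorphic charts. Let $E\cong\mathbb R^{2n}$ be the space of real linear functions in this chart. They are all harmonic. Define norms on $E$ by $\|\ell\|_s=\sup_{B(x,s)}|\nabla\ell|$, and let $U_s$ be their unit balls.

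The sets $U_s$ grow as $s$ decreases, and $|U_{r_1}|\ge c$ because $\omega\ge c\hat\omega$. For $y\in B(x,s)$, the ellipsoid $\{\ell:|\nabla\ell|(y)\le1\}$ contains $U_s$ and has volume comparable to $e^{F(y)}$. Hence
\begin{align}
\hat\mu(B(x,s))\le Cs^{2n}/|U_s|.\label{ell}
\end{align}
We claim that if $r_1$ and $\eta>0$ are small, then $|U_{s/2}|\ge(1+\eta)|U_s|$ whenever $16\rho\le s\le r_1$. Iterating this and using \eqref{ell} proves the lemma.

Suppose that the inequality fails at some $s$. Two nested symmetric convex bodies with almost the same volume are close, so $\|\ell\|_s\le(1+\eta')\|\ell\|_{s/2}$ on $E$, where $\eta'=\eta'(n,\eta)\to0$ as $\eta\to0$. Let $\|\ell\|_s=1$. By the Bochner formula, the nonnegative function $u=1-|\nabla\ell|^2$ satisfies $\Delta u\le C-\frac12|\nabla^2\ell|^2$ on $B(x,s)$. Its infimum on $B(x,s/2)$ is at most $2\eta'$. The weak Harnack inequality, followed by integration against a cutoff function, gives
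$$\fint_{B(x,s/2)}u+s^2\fint_{B(x,s/4)}|\nabla^2\ell|^2\le C(\eta'+r_1^2).$$
Take a basis of $E$ that is orthonormal for $\fint_{B(x,s/2)}\langle\nabla\ell,\nabla\ell'\rangle$. By polarization, it satisfies \eqref{split} on $B(x,s/4)$ with $\delta=C(\eta'+r_1^2)$. For small $\eta$ and $r_1$ this gives $\theta(x,s/16)>(1+v')/2$, a contradiction.
\end{proof}

\section{Properties of the flow}

We now consider solutions of \eqref{flow} whose time slices lie in $\HH$. A subscript $t$ refers to the metric $\omega_t$. Since $q-R$ is constant, we have
$$\partial_t\omega_t=\ddb q,\qquad\partial_t\mu_t=(\Delta q)\mu_t.$$
We first show that the potential moves at most at the rate suggested by scaling. On surfaces, a bound of this kind with a logarithmic loss was proved in \cite{clwz} without any curvature assumption. Our blow-up argument needs the bound without the loss.

\begin{lemma}\label{holder}
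Let $\omega_t\in\HH$ be a Calabi flow on $[t_1,t_2]$, with $t_2-t_1\le c$. Then
$$0\le\int_{t_1}^{t_2}q\,dt\le C(t_2-t_1)^{1/2}\qquad\text{on }X.$$
\end{lemma}
\begin{proof}
Let $\psi=\int_{t_1}^{t_2}q\,dt$, and let $r^2=\psi(x)$ be its maximum. We will show that $r^4\le C(t_2-t_1)$ provided that $r$ is at most a small constant $r_2$. This is enough: if $r>r_2$, we can apply it to a subinterval on which the maximum equals $r_2^2$, and we find that $t_2-t_1\ge r_2^4/C$.

Since $q>0$, the potentials of any two time slices differ by at most $r^2$. By Lemma \ref{dist}, there are constants $A,A'$ such that the set $U=B_{t_1}(x,Ar)$ satisfies
$$B_t(x,r)\subset U\subset B:=B_t(x,A'r)\qquad\text{for all }t\in[t_1,t_2].$$
At each time we have $\hat\mu=e^{-F}\mu_t$, and $e^{-F}\le Ce^{-F_B}$ on $B$ by Lemma \ref{bmo}. By the same lemma and Jensen's inequality, every set $E\subset B$ with $\mu_t(E)\ge\kappa r^{2n}$ satisfies
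\begin{align}
\hat\mu(E)\ge c_\kappa r^{2n}e^{-F_B}\ge c_\kappa'\,\hat\mu(U).\label{ainf}
\end{align}
Taking $E=U$ shows that $e^{-F}\le Cr^{-2n}\hat\mu(U)$ on $U$. Lemma \ref{morrey} now gives $\int_Uq\,d\hat\mu\le Cr^{-2}\hat\mu(U)$ at each time. Hence
$$\int_U\psi\,d\hat\mu\le Cr^{-2}(t_2-t_1)\hat\mu(U).$$

On the other hand, $\omega_{t_1}+\ddb\psi=\omega_{t_2}>0$. So the nonnegative function $r^2-\psi$ satisfies $\Delta_{t_1}(r^2-\psi)\le n$, and it vanishes at $x$. By the weak Harnack inequality, $\psi\ge r^2/2$ on at least half of $B_{t_1}(x,\delta r)$, for a small constant $\delta$. Then \eqref{ainf} gives $\int_U\psi\,d\hat\mu\ge cr^2\hat\mu(U)$. Comparing the two estimates proves the lemma.
\end{proof}

The next proposition is the main step. It says that if the flow arrives at a cone without having had a smaller volume ratio just before, then the fixed measure $\hat\mu$ scales on that cone at the Euclidean rate. Recall that \eqref{flow} is invariant under the rescaling $\omega_t\mapsto r^{-2}\omega_{t_0+r^4t}$.

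\begin{prop}\label{rigid}
Let $\omega_{j,t}$, $t\in[-1,0]$, be Calabi flows with $r_j^2\omega_{j,t}\in\HH$ and $r_j\to0$. Let $p_j\in X$ and $v>0$. Suppose that for every $L>0$,
$$\theta_0(p_j,L)\to v\qquad\text{and}\qquad\liminf_{j\to\infty}\ \inf_{t\in[-1,0]}\theta_t(p_j,L)\ge v.$$
Then $\hat\mu(B_0(p_j,2))/\hat\mu(B_0(p_j,1))\to2^{2n}$.
\end{prop}
\begin{proof}
We may pass to subsequences freely, and we mostly omit $j$. In this proof $q=R+r_j^2(nK+1)>0$ denotes the rescaled function. Let $\Phi_0$ be the potential for $\omega_{j,0}$ on $B_0(p_j,L_j)$ given by Proposition \ref{cone}. Then
$$\Phi_t=\Phi_0-\int_t^0q\,dt'$$
is a potential for $\omega_{j,t}$ on the same set. By Lemmas \ref{holder} and \ref{dist}, which are scale invariant,
\begin{align}
\Phi_0-C|t|^{1/2}\le\Phi_t\le\Phi_0,\qquad d_t\le C(d_0+1),\qquad d_0\le C(d_t+1).\label{close}
\end{align}
Fix $h\ge1$ and let $j$ be large. Then $\{\Phi_t<h\}$ is relatively compact in the domain of $\Phi_t$ and lies in $B_t(p_j,C\sqrt h)$. Moreover $|\Phi_t|\le Ch$ on the ball of twice that radius. The gradient estimate and Lemma \ref{morrey} give
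\begin{align}
\sup_{\{\Phi_t<h\}}|\partial\Phi_t|^2\le Ch,\qquad\int_{\{\Phi_t<h\}}q\,d\mu_t\le Ch^{n-1},\label{growth}
\end{align}
with $C$ independent of $h$ and $t$. Let $g$ be a $C^2$ function on $\mathbb R$ that vanishes on $[h,\infty)$. Using $\partial_t\Phi_t=q$ and $\Delta\Phi_t=n$, and integrating by parts, we get
\begin{align}
\frac d{dt}\int g(\Phi_t)\,d\mu_t=\int q\Big(g''(\Phi_t)|\partial\Phi_t|^2+(n+1)g'(\Phi_t)\Big)d\mu_t.\label{virial}
\end{align}

\emph{Step 1: the volume of the sublevel sets.} We claim that for every $h\in\mathbb R$, uniformly in $t$,
\begin{align}
\mu_t(\{\Phi_t<h\})\to vh_+^n.\label{vol}
\end{align}
At $t=0$ this follows from the hypothesis and the choice of $\Phi_0$. Now take any sequence $t=t_j$, and let $V_j(h)$ be the left-hand side. By Helly's theorem we may assume that $V_j$ converges pointwise to a function $V_\infty$.

For a regular value $h$, let $A_j(h)$ be the perimeter of $\{\Phi_t<h\}$. We have
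$$\int_{\{\Phi_t=h\}}|\nabla\Phi_t|=4nV_j(h),\qquad\int_{\{\Phi_t=h\}}|\nabla\Phi_t|^{-1}=V_j'(h).$$
So the Cauchy-Schwarz inequality and Lemma \ref{iso} give
\begin{align}
4n^2\big(v^{\frac1n}-o(1)\big)V_j^{2-\frac1n}\le A_j^2\le4nV_jV_j'.\label{levels}
\end{align}
That is, $(V_j^{1/n})'\ge v^{1/n}-o(1)$ almost everywhere on $\{V_j>0\}$, locally uniformly in $h$. We now use the sign of $q$. Since $\Phi_t(p_j)\le\Phi_0(p_j)\to0$, we have $V_j(h)>0$ for each $h>0$ and large $j$. Therefore
$$(V_\infty(h)/v)^{1/n}-h$$
is nondecreasing on $(0,\infty)$, and hence it is also nonnegative there.

Suppose that it takes a value $\kappa>0$. Then $V_\infty(h)\ge vh^n+vn\kappa h^{n-1}$ for all large $h$. Let $\xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $g(s)=\xi(s/H)$ with $H$ large. Then
$$\lim_j\Big(\int g(\Phi_t)\,d\mu_t-\int g(\Phi_0)\,d\mu_0\Big)=-\int g'(h)\big(V_\infty(h)-vh^n\big)dh\ge vn\kappa(H/2)^{n-1}.$$
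By \eqref{growth} and \eqref{virial}, the left-hand side is at most $CH^{n-2}$. This is a contradiction for large $H$. So \eqref{vol} holds for $h>0$, and it holds for $h\le0$ by monotonicity.

\emph{Step 2: a sharp gradient estimate.} We claim that for every $H>0$, uniformly in $t$,
\begin{align}
|\partial\Phi_t|^2\le\Phi_t+o(1)\qquad\text{on }\{\Phi_t<H\}.\label{sharp}
\end{align}
By the coarea formula,
$$\int_{\{0<\Phi_t<H\}}\big(|\nabla\Phi_t|-2\sqrt{\Phi_t}\big)^2d\mu_t=\int_0^H\big(4nV_j-4\sqrt h\,A_j\big)dh+4\int_{\{0<\Phi_t<H\}}\Phi_t\,d\mu_t.$$
By \eqref{vol} and \eqref{levels}, the upper limit of the right-hand side is at most
$$v\int_0^H(4n-8n+4n)h^n\,dh=0.$$
Also $\mu_t(\{\Phi_t\le0\})\to0$. In view of \eqref{close} and \eqref{growth}, the function $P=|\partial\Phi_t|^2-\Phi_t$ therefore tends to zero in $L^1$ on each sublevel set. As $\Phi_t$ is a potential, the Bochner formula gives
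$$\Delta P=|\nabla^{2,0}\Phi_t|^2+\Ric(\partial\Phi_t,\partial\Phi_t)\ge-o(1)$$
on each sublevel set. The mean value inequality for $P_+$ on unit balls proves \eqref{sharp}.

\emph{Step 3: the scalar curvature vanishes in the limit.} Push the measure $q\,d\mu_t\,dt$ forward to $\mathbb R$ by the map $(x,t)\mapsto\Phi_t(x)$. By \eqref{close} and \eqref{growth}, a subsequence converges weakly to a nonnegative measure $\nu$ on $[-C,\infty)$. The function
$$J(h)=\int(h-s)_+^2\,d\nu(s)$$
satisfies $J(h)\le Ch^{n+1}$ for $h\ge1$.

For $h>0$, integrate \eqref{virial} over $[-1,0]$ with $g(s)=(h-s)_+^3$. The left-hand side tends to zero by \eqref{vol}. Since $qg''\ge0$, we can insert \eqref{sharp} on the right and obtain
$$0\le\int\Big(6s(h-s)_+-3(n+1)(h-s)_+^2\Big)d\nu(s)=3hJ'(h)-3(n+3)J(h).$$
Thus $h^{-n-3}J(h)$ is nonnegative and nondecreasing, and it tends to zero at infinity. So $J\equiv0$ and $\nu=0$.

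\emph{Step 4: conclusion.} By Step 3, \eqref{close} and a diagonal argument, there are times $t_j\to0$ such that
$$\int_{B_{t_j}(p_j,L)}q\,d\mu_{t_j}\to0\qquad\text{for every }L.$$
Fix $L$ so that $B=B_{t_j}(p_j,L)$ contains $\{\Phi_{t_j}<5\}$. Let $F$ be the logarithmic volume ratio of $r_j^2\omega_{j,t_j}\in\HH$. Lemma \ref{bmo}, with dominated convergence in the sum over $k$, shows that $\fint_B|F-F_B|\to0$. It also gives $e^{F_B-F}\le C$ on $B$. Hence $e^{F_B-F}\to1$ in $L^1(B)$, and \eqref{vol} gives
$$r_j^{-2n}e^{F_B}\,\hat\mu(\{\Phi_{t_j}<h\})\to vh^n\qquad\text{for }0<h\le5.$$
Since $t_j\to0$, \eqref{close} shows that $\Phi_{t_j}-d_0(p_j,\cdot)^2\to0$ uniformly. Taking $h$ near $1$ and near $4$ proves the proposition.
\end{proof}

\section{Proof of the main theorem}

We first prove the a priori estimate. Its constants do not depend on any derivatives of the initial metric.

\begin{thm}\label{bounds}
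Let $(X,\hat\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$. Let $\omega_t=\hat\omega+\ddb\varphi_t$ be a smooth Calabi flow on $[0,\tau]$ with
$$\Ric(\omega_t)\ge-K\omega_t,\qquad\osc\varphi_t\le\Lambda.$$
Then for every $k$ there is a constant $C$, depending only on $(X,\hat\omega),K,\Lambda,\tau$ and $k$, such that
$$\omega_\tau\ge C^{-1}\hat\omega,\qquad\|\omega_\tau\|_{C^k(X,\hat\omega)}\le C.$$
\end{thm}
\begin{proof}
Let $\mathcal F$ be the set of all Calabi flows on $[0,\tau]$ whose time slices lie in $\HH$. For $0<a<\tau$ define
$$v(a)=\lim_{r\to0}\ \inf\big\{\theta_t(x,\rho):\ (\omega_t)\in\mathcal F,\ x\in X,\ t\in[a,\tau],\ 0<\rho\le r\big\}.$$
This is a nondecreasing function of $a$, with values in $[c,1]$ by Lemma \ref{basic}. We claim that it is identically $1$.

If not, there is a point of continuity $a$ with $v=v(a)<1$. Choose flows in $\mathcal F$, points $x_j$, times $t_j\ge a$ and radii $\rho_j\to0$ with $\theta_{t_j}(x_j,\rho_j)\to v$. Write $B_j(r)$ for the ball of radius $r$ about $x_j$ at time $t_j$ in the $j$th flow.

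Suppose that $r_j\to0$ and $r_j/\rho_j\to\infty$, and rescale the $j$th flow by $r_j$ about $(x_j,t_j)$. The rescaled flows satisfy the hypotheses of Proposition \ref{rigid}. Indeed, $\limsup_j\theta_0(x_j,L)\le v$ by Bishop-Gromov. The lower bound on $[-1,0]$ holds because $t_j-r_j^4\ge a-o(1)$ and $v(\cdot)$ is continuous at $a$. Hence
$$\hat\mu(B_j(2r_j))/\hat\mu(B_j(r_j))\to2^{2n},$$
and the same argument applies along any subsequence.

Let $\gamma$ be given by Lemma \ref{gram} for $v'=(1+v)/2$. By what we have just shown, there is a $\delta>0$ such that for all large $j$,
$$\hat\mu(B_j(2r))\le2^{2n+\gamma/2}\,\hat\mu(B_j(r))\qquad\text{whenever }\rho_j/\delta\le r\le\delta.$$
By Lemma \ref{basic} and H\"older's inequality, $\hat\mu(B_j(\delta))\ge c_\delta>0$. Iterating the last display gives
$$\hat\mu(B_j(2\rho_j/\delta))\ge c_\delta\,\rho_j^{2n+\gamma/2}.$$
However, $\theta_{t_j}(x_j,2\rho_j/\delta)\le v'$ for large $j$. So Lemma \ref{gram} bounds the left-hand side by $C_\delta\rho_j^{2n+\gamma}$. This is a contradiction, and the claim follows.

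We now bound the curvature by Anderson's blow-up argument \cite{anderson}. Let $a=\tau/2$, and suppose that
$$\max_{X\times[a,\tau]}(t-a)^{1/2}|\Rm|$$
tends to infinity along a sequence in $\mathcal F$. Let $\lambda_j$ be the value of $|\Rm|$ at a point $(x_j,t_j)$ where the maximum is attained. Then $\lambda_j\to\infty$, and $|\Rm|\le2\lambda_j$ on $X\times[t_j-\lambda_j^{-2},t_j]$ for large $j$. By the smoothing estimates of Streets \cite{streets} (see also \cite[Section 2]{lwz}), a curvature bound on a unit time interval bounds all covariant derivatives of the curvature at the final time. The metrics $\lambda_j\omega_{t_j}$ are noncollapsed. So a subsequence converges smoothly to a complete manifold with $\Ric\ge0$ and with $|\Rm|=1$ at the base point. Since $v(a)=1$, all balls in the limit have at least Euclidean volume. The limit is therefore flat by Bishop-Gromov, which is a contradiction.

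Thus the curvature is uniformly bounded on $[3\tau/4,\tau]$, and its covariant derivatives are bounded at time $\tau$. By \cite[Theorem 5.1]{chenhe}, bounds on the potential and on $|\Ric|$ imply that $\omega_\tau$ is uniformly equivalent to $\hat\omega$ and bounded in $C^{1,\alpha}$. The higher order bounds follow by applying the Schauder estimates alternately to $\Delta F=-R+\tr_{\omega_\tau}\Ric(\hat\omega)$ and to $\omega_\tau^n=e^F\hat\omega^n$.
\end{proof}

When $c_1(X)=0$, we bound the potential for all time by a monotonicity formula. It is an $n$-dimensional version of a weighted volume computation carried out on surfaces in \cite[Section 3.2]{clwz}.

\begin{lemma}\label{mono}
Suppose that $\hat\omega$ is Ricci-flat, and let $a=1/(n+1)$. Then $\int_Xe^{aF}d\mu_t$ is nonincreasing along any Calabi flow in $[\hat\omega]$.
\end{lemma}
\begin{proof}
Here $\Ric=-\ddb F$ and $\partial_tF=\Delta R$. Write $\langle u\rangle=\int_Xue^{aF}d\mu_t$. By the contracted Bianchi identity,
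$$\frac d{dt}\langle1\rangle=(1+a)\int_XR^{i\bar j}(e^{aF})_{i\bar j}\,d\mu_t=a(1+a)\big\langle a\Ric(\partial F,\partial F)-|\Ric|^2\big\rangle.$$
In a unitary frame, integration by parts gives
\begin{align*}
\big\langle|F_{ij}|^2+aF_{ij}F_{\bar i}F_{\bar j}\big\rangle&=\big\langle R^2+a|\partial F|^2\Delta F-\Ric(\partial F,\partial F)\big\rangle,\\
\big\langle F_{ij}F_{\bar i}F_{\bar j}+a|\partial F|^4\big\rangle&=\big\langle\Ric(\partial F,\partial F)-|\partial F|^2\Delta F\big\rangle.
\end{align*}
Adding $a$ times the second identity to the first, we get
$$0\le\big\langle|F_{ij}+aF_iF_j|^2\big\rangle=\big\langle R^2-(1-a)\Ric(\partial F,\partial F)\big\rangle.$$
Since $a/(1-a)=1/n$ and $R^2\le n|\Ric|^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T<\infty$. Take $\hat\omega=\omega_0$, and let $\varphi$ solve $\dot\varphi=R-\underline R$ with $\varphi(0)=0$. Since $R\ge-nK$, we have $\varphi\ge-CT$. The quantity
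$$\sum_{k=0}^n\int_X\varphi\,\omega_t^k\wedge\omega_0^{n-k}$$
has time derivative $(n+1)\int_X\dot\varphi\,\omega_t^n=0$, so it vanishes identically. Hence $\int_X\varphi\,\omega_0^n\le CT$, and Green's formula for $\omega_0$ bounds $\sup\varphi$. Thus $\osc\varphi$ is bounded on $[0,T)$. Applying Theorem \ref{bounds} on the intervals $[t-T/2,t]$ gives uniform bounds of all orders for $t\in[T/2,T)$. By \cite{chenhe}, the flow extends past $T$. This contradicts maximality, so $T=\infty$.

Next we show that, in both of the remaining cases, the potentials have bounded oscillation for all time. If $c_1(X)=0$, let $\hat\omega$ be Yau's Ricci-flat metric in $[\omega_0]$. Lemma \ref{mono} bounds $e^F$ in $L^{1+a}(\hat\mu)$, and Ko\l odziej's estimate \cite{kolodziej} then bounds $\osc\varphi_t$.

In the other case, let $\hat\omega$ be a cscK metric in $[\omega_0]$, and write $\omega_t=\hat\omega+\ddb\varphi_t$ with $\dot\varphi_t=R-\underline R$. The flow does not increase the Mabuchi distance \cite{calabichen}, so $\varphi_t$ stays at bounded distance from the stationary solution $0$. By \cite[Theorem 5.5]{darvas}, $\int|\varphi_t|\,d\hat\mu$ and $\int|\varphi_t|\,d\mu_t$ are then bounded. Green's formula for $\hat\omega$ bounds $\sup\varphi_t$. Since $\Delta\varphi_t\le n$ and the diameter is bounded, Green's formula for $\omega_t$ and \eqref{green} bound $\inf\varphi_t$.

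In either case, Theorem \ref{bounds} with $\tau=1$ shows that $\{\omega_t\}_{t\ge1}$ is relatively compact in the space of smooth K\"ahler metrics. The Mabuchi energy is therefore bounded along the flow. Its time derivative is a negative multiple of $\int_X(R-\underline R)^2\omega_t^n$, so some sequence of time slices converges smoothly to a cscK metric. By the stability theorem of Chen-He \cite{chenhe}, a Calabi flow that comes sufficiently close to a cscK metric converges smoothly and exponentially fast to a cscK metric. When $c_1(X)=0$ the limit satisfies $\Delta F=-R=0$. It is then Ricci-flat, and equals $\hat\omega$ by uniqueness.
\end{proof}

\end{document}
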